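# The exact constant in Nikolski's inversion problem, and Bézout equations in Fourier–Stieltjes algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a measure on a locally compact abelian group with $\|\mu\|\le1$ and $|\hat\mu|\ge\delta>1/2$. We prove that $\|\mu^{-1}\|\le 1/(2\delta-1)$. This is optimal on every infinite group, in particular for the Wiener algebra. We also prove uniform norm control above the threshold $1/2$ for inverses and Bézout equations in the Fourier–Stieltjes algebras of all locally compact groups. The proofs combine ultraproducts of Banach algebras with a new determinant inequality.

## 1. Introduction

Let $B(G)$ be the Fourier–Stieltjes algebra of a locally compact group $G$. For abelian $G$, the Fourier transform identifies the measure algebra $M(G)$ isometrically with $B(\hat G)$. The Wiener algebra is $M(\mathbb Z)=B(\mathbb T)$.

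For $0<\delta\le 1$, call $f_1,\dots,f_n\in B(G)$ *$\delta$-admissible* if
$$\sum_k\|f_k\|^2\le1,\qquad \sum_k|f_k(x)|^2\ge\delta^2\quad(x\in G).$$
Following Nikolski [Ni], put
$$c_n(\delta;B(G))=\sup_{\delta\text{-admissible }f}\ \inf\Big\{\Big(\sum_k\|g_k\|^2\Big)^{1/2}:\ g_k\in B(G),\ \sum_k f_kg_k=1\Big\},$$
with $\inf\emptyset=\infty$. Thus $c_1(\delta;M(G))$ is the best bound for $\|\mu^{-1}\|$ when $\|\mu\|\le1$ and $|\hat\mu|\ge\delta$. Nikolski's problem is to decide when these quantities are finite for $M(G)$, and how large they are. The inversion problem for non-abelian groups is Problem 2 of Ohrysko and Wasilewski [OW].

### Previous results

* Nikolski [Ni] treated infinite abelian groups. He proved $c_1=\infty$ for $\delta\le1/2$, $c_1\ge(2\delta-1)^{-1}$ for $\delta>1/2$, and $c_n\le(2\delta^2-1)^{-1}$ for $\delta>1/\sqrt2$.
* Ohrysko and Wasilewski [OW] proved invertibility, without a norm bound, for $\delta>1/2$ in $M(G)$ and $B(G)$. For general $B(G)$ they obtained norm control for $\delta>1/\sqrt2$. They proved the bound $(2\delta-1)^{-1}$ in two special cases: real measures on groups of exponent two, and measures whose atoms form an independent set of elements of infinite order.
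* Ohrysko [Oh] proved in 2026 that $c_1(\delta;M(G))$ is finite for every $\delta>1/2$, uniformly over abelian $G$. His proof is non-effective. For torsion-free discrete abelian groups he also proved the explicit bound $(\delta+\sqrt{2\delta-1}-1)^{-1}$ for $\delta>2-\sqrt2\approx0.586$.

To my knowledge, no explicit bound was known for $1/2<\delta\le2-\sqrt2$, even in the Wiener algebra.

### New results

**Theorem A.** *Let $G$ be a locally compact abelian group. If $\mu\in M(G)$ satisfies $|\hat\mu|\ge\delta$ and $\|\mu\|<2\delta$, then $\mu$ is invertible and*
$$\|\mu^{-1}\|\le\frac1{2\delta-\|\mu\|}.$$
*If $G$ is infinite, then*
$$c_1(\delta;M(G))=\frac1{2\delta-1}\qquad(1/2<\delta\le1).$$

**Theorem B.** *For every $n\ge1$ and $\delta\in(1/2,1]$ there is $C(n,\delta)<\infty$ such that $c_n(\delta;B(G))\le C(n,\delta)$ for every locally compact group $G$.*

The threshold is optimal, since $c_n\ge c_1$. In particular, for infinite abelian $G$, all of Nikolski's critical constants $\inf\{\delta:c_n(\delta;M(G))<\infty\}$ equal $1/2$. For bounds independent of $n$ the threshold is different, and we find the exact constant there too.

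**Theorem C.** *For every infinite locally compact abelian group $G$,*
$$\sup_n c_n(\delta;M(G))=\begin{cases}(2\delta^2-1)^{-1/2},&1/\sqrt2<\delta\le1,\\ \infty,&0<\delta\le1/\sqrt2.\end{cases}$$

Theorem A comes from an inequality for arbitrary matrices. Write $\|T\|_\infty$ for the largest $\ell^1$-norm of a row of $T$, and $\sigma_{\min}(T)$ for its least singular value.

**Theorem D.** *If a complex square matrix satisfies $\|T\|_\infty<2\sigma_{\min}(T)$, then*
$$\|T^{-1}\|_\infty\le\frac1{2\sigma_{\min}(T)-\|T\|_\infty}.$$

On discrete groups, the minimum of $|\hat f|$ can be replaced by its geometric mean, and commutativity by amenability. Let $\Delta(f)$ be the Fuglede–Kadison determinant, defined in §7. On an abelian group it equals $\exp\int\log|\hat f|$.

**Theorem E.** *Let $\Gamma$ be a discrete amenable group. If $f\in\ell^1(\Gamma)$ and $\|f\|_1<2\Delta(f)$, then $f$ is invertible in $\ell^1(\Gamma)$ and $\|f^{-1}\|_1\le(2\Delta(f)-\|f\|_1)^{-1}$.*

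We do not determine the best constants in Theorem B for non-abelian groups or for fixed $n\ge2$.

### Method and credits

The starting point is the work of Daws and Horváth [DH]. They show that algebraic properties of an ultraproduct of Banach algebras correspond to *uniformly norm-controlled* properties of its factors. In [DH, §5.3] they also exploit a contractive homomorphism from an ultraproduct of algebras $\ell^1(H_j)$ onto $\ell^1$ of the ultraproduct group.

In §2 we extend that homomorphism to Fourier–Stieltjes algebras and show that it splits the norm additively. This is an ultraproduct counterpart of the profile decomposition in [Oh]. The qualitative mass comparison of [OW, Lemma 2.1], applied inside the ultraproduct, then gives Theorem B. The same homomorphism reduces Theorem A to finite groups.

The finite case requires the new Lemma 2. It was suggested by Schinzel's determinant inequality [Sc] and by Dobrowolski's theorem [Do] that a polynomial with a zero on the unit circle has length at least twice its Mahler measure. Dobrowolski's theorem is the qualitative part of Theorem E for finitely supported $f$ on $\mathbb Z$. Neither result is used below.

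Throughout, $e_x$ denotes the unit point mass at $x$.

## 2. Ultraproducts of Fourier–Stieltjes algebras

We use the following standard facts; see [Ey, KL]. For each finite-dimensional irreducible unitary representation $\pi$ of $G$, of dimension $d_\pi$, an element $f\in B(G)$ has a component
$$P_\pi f=\operatorname{tr}(T_\pi\pi(\cdot)),\qquad \|P_\pi f\|=\|T_\pi\|_{S_1},$$
where $S_1$ is the trace norm. The maps $P_\pi$ come from orthogonal central projections of $B(G)^*$. Hence, for a finite set $\Phi$ of inequivalent such representations,
$$\|f\|=\sum_{\pi\in\Phi}\|P_\pi f\|+\Big\|f-\sum_{\pi\in\Phi}P_\pi f\Big\|.\tag{1}$$
The component at the trivial representation is the invariant mean $m(f)$, which lies in the closed convex hull of $f(G)$. Wiener's mean-square formula takes the form
$$m(|f|^2)=\sum_\pi\frac{\|T_\pi\|_{S_2}^2}{d_\pi}\le\sum_\pi\frac{\|P_\pi f\|^2}{d_\pi},\tag{2}$$
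where $S_2$ is the Hilbert–Schmidt norm. For a compact group $K$, the algebra $A(K)=B(K)$ is the $\ell^1$-sum of its components, and its characters are the evaluations at points of $K$.

Fix locally compact groups $G_j$ and a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Let $\mathcal A=(B(G_j))_{\mathcal U}$ be the Banach algebra ultraproduct. Its elements are classes $a=[a_j]$ of bounded sequences, with $\|a\|=\lim_{\mathcal U}\|a_j\|$. It is commutative and unital. Put $\bar a=[\overline{a_j}]$ and $m(a)=\lim_{\mathcal U}m(a_j)$.

**Lemma 1.** *There are a compact group $K$, an isometric unital copy of $A(K)$ in $\mathcal A$, and a projection $E:\mathcal A\to A(K)$ such that:*

1. *$\|a\|=\|Ea\|+\|a-Ea\|$ for all $a$;*
2. *$E$ is a unital homomorphism commuting with complex conjugation;*
3. *if every $a_j$ is pointwise non-negative, then $E[a_j]\ge0$ on $K$.*

*Proof.* **The projection.** Let $\Sigma$ consist of the sequences $\pi=(\pi_j)$ of irreducible unitary representations of the $G_j$ with bounded dimensions. Identify two sequences if they are equivalent for $\mathcal U$-almost all $j$. For each class fix a representative acting, for almost all $j$, on one space $\mathbb C^{d_\pi}$.

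Put $P_\pi a=[P_{\pi_j}a_j]$. Its range is
$$\mathcal A_\pi=\{[\operatorname{tr}(T\pi_j(\cdot))]:T\in M_{d_\pi}(\mathbb C)\},$$
normed by $\|T\|_{S_1}$. Identity (1) passes to $\mathcal A$. Therefore $Ea=\sum_{\pi\in\Sigma}P_\pi a$ converges absolutely and satisfies assertion 1. The map $E$ is a projection onto the $\ell^1$-sum $\mathcal D$ of the spaces $\mathcal A_\pi$.

For $\pi,\sigma\in\Sigma$, each $\pi_j\otimes\sigma_j$ is a sum of boundedly many irreducible representations of bounded dimension. So the span of the $\mathcal A_\pi$ is a unital subalgebra closed under conjugation, and so is its closure $\mathcal D$.

**Identification of the range.** Each $\pi\in\Sigma$ defines a unitary representation $\pi(x)=\lim_{\mathcal U}\pi_j(x_j)$ of the abstract group $\prod_jG_j$. These representations are irreducible and pairwise inequivalent. Indeed, suppose $T$ intertwines $\pi$ and $\sigma$. Since the $x_j$ can be chosen independently,
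$$\lim_{\mathcal U}\ \sup_{x\in G_j}\|\sigma_j(x)T\pi_j(x)^{-1}-T\|=0.$$
Apply the mean entrywise. Schur orthogonality shows that $T=0$ if $\pi\ne\sigma$, and that $T$ is scalar if $\pi=\sigma$.

Let $K$ be the closure of the image of $\prod_jG_j$ in $\prod_{\pi\in\Sigma}U(d_\pi)$. The map $a\mapsto(x\mapsto\lim_{\mathcal U}a_j(x_j))$ sends the span of the $\mathcal A_\pi$ onto a self-adjoint unital subalgebra of $C(K)$ that separates points. By Stone–Weierstrass and Schur orthogonality, $\Sigma$ is the whole dual of $K$. This map therefore identifies $\mathcal D$ isometrically with $A(K)$, and identifies $m|_{\mathcal D}$ with the Haar integral.

**The kernel.** Let $w=[w_j]$ satisfy $Ew=0$. For each fixed $d$,
$$\lim_{\mathcal U}\ \max_{\dim\rho\le d}\|P_\rho w_j\|=0,$$
since otherwise the maximizing representations would give $\pi\in\Sigma$ with $P_\pi w\ne0$. By (1) and (2),
$$m(|w_j|^2)\le\|w_j\|\max_{\dim\rho\le d}\|P_\rho w_j\|+\frac{\|w_j\|^2}{d}.$$
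Hence $m(w\bar w)=0$. By Cauchy–Schwarz, $m(wb)=0$ for all $b\in\mathcal A$. It follows that
$$m(ap)=\int_K(Ea)\,p\qquad(a\in\mathcal A,\ p\in A(K)).\tag{3}$$

Formula (3) determines $Ea$, and shows that $E$ commutes with conjugation. It also gives multiplicativity, because
$$ab-(Ea)(Eb)=(a-Ea)b+(Ea)(b-Eb)$$
is annihilated by every functional $m(\,\cdot\,p)$. Finally, if all $a_j\ge0$, then $\int_K(Ea)|p|^2=m(ap\bar p)\ge0$ for all $p\in A(K)$. As $A(K)$ is dense in $C(K)$, this gives $Ea\ge0$. ∎

When $G_j$ is the dual of a finite abelian group $H_j$, we have $B(G_j)=\ell^1(H_j)$, and $\Sigma$ is the ultraproduct group $H_\infty=\prod_{\mathcal U}H_j$. Then $A(K)=\ell^1(H_\infty)$, and $E$ is the homomorphism used in [DH].

## 3. Proof of Theorem B

Suppose the theorem fails for some $n$ and $\delta>1/2$. Choose groups $G_j$ and $\delta$-admissible tuples $(f_{1,j},\dots,f_{n,j})$ in $B(G_j)$ whose Bézout equation has no solution of norm at most $j$. Put $a_k=[f_{k,j}]\in\mathcal A$.

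We have $\sum_k\|a_k\|^2\le1$. By Lemma 1,
$$\sum_k|Ea_k|^2-\delta^2=E\Big(\sum_ka_k\bar a_k-\delta^2\Big)\ge0\quad\text{on }K.$$

Suppose a character $\varphi$ of $\mathcal A$ annihilates every $a_k$. Then $\varphi(Ea_k)=-\varphi(a_k-Ea_k)$, so
$$|\varphi(Ea_k)|\le\min(\|Ea_k\|,\|a_k-Ea_k\|)\le\tfrac12\|a_k\|.$$
The restriction of $\varphi$ to $A(K)$ is a point evaluation. Therefore $\delta^2\le\sum_k|\varphi(Ea_k)|^2\le1/4$, which is false.

Thus no maximal ideal contains all the $a_k$, and $\sum_ka_kb_k=1$ for some $b_k=[b_{k,j}]\in\mathcal A$. For $\mathcal U$-almost all $j$, the element $v_j=\sum_kf_{k,j}b_{k,j}$ satisfies $\|v_j-1\|<1/2$. For these $j$, the tuples $(v_j^{-1}b_{k,j})_k$ solve the Bézout equations and have uniformly bounded norms. This contradicts the choice of the $f_{k,j}$. ∎

## 4. A determinant inequality

Let $\Omega$ be a set, let $r_1,\dots,r_k\in\ell^1(\Omega)$, and let $S=\{s_1,\dots,s_{k-1}\}\subset\Omega$ have $k-1$ elements. Define $c=c(r_1,\dots,r_k;S)\in\ell^1(\Omega)$ by
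$$c(\omega)=\det\begin{pmatrix}r_1(s_1)&\cdots&r_1(s_{k-1})&r_1(\omega)\\ \vdots&&\vdots&\vdots\\ r_k(s_1)&\cdots&r_k(s_{k-1})&r_k(\omega)\end{pmatrix}.$$
Let $A=(r_i(s_l))$, a $k\times(k-1)$ matrix. Then $c$ vanishes on $S$, and
$$c=\sum_i\alpha_ir_i,$$
where $\alpha_i=\alpha_i(A)$ is $(-1)^{i+k}$ times the minor of $A$ obtained by deleting row $i$. Reordering the rows or the elements of $S$ changes $c$ by at most a sign. The empty minor of a matrix is defined to be $1$.

**Lemma 2.** *Suppose $\|r_i\|_1\le2$ for all $i$. Let $M\ge1$ be the largest modulus of a minor of $A$, of any order including zero. Then $\|c\|_1\le2M$.*

*Proof.* We use strong induction on $k$, for all sets $\Omega$ simultaneously. For $k=1$ we have $c=r_1$. Let $k\ge2$.

**Case 1: $M$ is attained by a minor of order $k-1$.** We may assume $|\alpha_k|=M$. For $s\in S$, put $c_s=c(r_1,\dots,r_{k-1};S\setminus\{s\})$. By induction $\|c_s\|_1\le2M$. Also $|c_s(s)|=|\alpha_k|=M$. Hence
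$$\|c_s\|_{\ell^1(\Omega\setminus S)}\le M.$$
Expansion along the last row gives $c=\alpha_kr_k+\sum_{s\in S}\pm r_k(s)c_s$. Since $c$ vanishes on $S$,
$$\|c\|_1\le M\|r_k\|_{\ell^1(\Omega\setminus S)}+M\sum_{s\in S}|r_k(s)|\le2M.$$

**Case 2: $M$ is attained by a minor of order $p$, where $1\le p\le k-2$.** We may assume this minor uses rows $1,\dots,p$ and columns $J=\{s_1,\dots,s_p\}$. Call its value $D$, so $|D|=M$. For $i>p$, put
$$r_i'=D^{-1}c(r_1,\dots,r_p,r_i;J).$$
Since $p+1<k$, induction gives $\|r_i'\|_1\le2$.

The vector $r_i'$ vanishes on $J$ and differs from $r_i$ by a linear combination of $r_1,\dots,r_p$. Replacing $r_i$ by $r_i'$ therefore puts every determinant containing the first $p$ rows and columns into block triangular form, without changing its value. This has two consequences.

First, every minor of $(r_i'(s))_{i>p,\ s\in S\setminus J}$ is $D^{-1}$ times a minor of $A$, so has modulus at most $1$. Second,
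$$c=D\cdot c(r_{p+1}',\dots,r_k';S\setminus J).$$
Since $k-p<k$, induction gives $\|c\|_1\le2|D|=2M$.

**Case 3: $M$ is attained only by the empty minor.** Then $M=1$. For a $k\times(k-1)$ matrix $X$, let $\rho_i(X)$ be the $\ell^1$-norm of row $i$, and put
$$Q(X)=\sum_i|\alpha_i(X)|\,(2-\rho_i(X)).$$
Call $X$ *feasible* if all $\rho_i(X)\le2$ and all its minors have modulus at most $1$. The matrix $A$ is feasible. Also $\|c\|_1\le Q(A)$, because $c$ vanishes on $S$. It suffices to prove $Q(X)\le2$ for every feasible $X$.

We first observe:

$(*)$ *If a feasible $X$ has a non-empty minor of modulus $1$, then $Q(X)\le2$.*

To see this, append the $k\times k$ matrix $\operatorname{diag}(2-\rho_i(X))$ to $X$. The resulting rows have norm $2$, and their vector $c$, formed with the original columns as $S$, has norm exactly $Q(X)$. Case 1 or Case 2 applies to these rows with $M=1$.

Now suppose $X$ is feasible and $Q(X)>2$. Let $X_t$ be obtained by multiplying row $i$ by $t\ge0$. Then
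$$Q(X_t)=|\alpha_i(X)|(2-t\rho_i(X))+t\sum_{l\ne i}|\alpha_l(X)|(2-\rho_l(X)).$$
This is affine in $t$, and $Q(X_0)=2|\alpha_i(X)|\le2<Q(X_1)$. So row $i$ is non-zero and $Q(X_t)$ is increasing.

Take the largest $t\ge1$ for which $X_t$ is feasible. We still have $Q(X_t)>2$. By $(*)$, all non-empty minors of $X_t$ have modulus less than $1$. Maximality of $t$ therefore forces $\rho_i(X_t)=2$.

Perform this operation successively for $i=1,\dots,k$. We obtain a matrix with $Q>2$ and all row norms equal to $2$. Such a matrix has $Q=0$, a contradiction. ∎

**Proof of Theorem D.** Normalize so that $\sigma_{\min}(T)=1$. Put $B=T^{-1}$ and $\varepsilon=2-\|T\|_\infty>0$.

The matrix $B$ is a Euclidean contraction, so all its minors have modulus at most $1$. By Jacobi's complementary minor identity, every minor of $T$, including the empty one, is $\pm\det T$ times a minor of $B$. Hence all minors of $T$ have modulus at most $|\det T|$.

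Apply Lemma 2 to the rows of $(T\mid\varepsilon I)$, taking $S$ to be all columns of $T$ except column $x$. By the cofactor formula, $(\alpha_i)_i=\pm\det T\,(B_{xi})_i$. Thus
$$c=\pm\det T\,\big(e_x\mid\varepsilon(B_{xi})_i\big),$$
and the lemma gives
$$|\det T|\Big(1+\varepsilon\sum_i|B_{xi}|\Big)\le2|\det T|.$$
So every row of $B$ has $\ell^1$-norm at most $1/\varepsilon$. ∎

## 5. The upper bound in Theorem A

**Finite groups.** If $H$ is finite abelian and $f\in\ell^1(H)$, the matrix $T=(f(x-y))_{x,y}$ is normal, and its eigenvalues are the values of $\hat f$. Moreover $\|T\|_\infty=\|f\|_1$ and $\|T^{-1}\|_\infty=\|f^{-1}\|_1$. Theorem D gives the bound.

**Discrete groups.** Let $H$ be discrete abelian, and let $f\in\ell^1(H)$ satisfy $|\hat f|\ge\delta$ and $\|f\|_1<2\delta$. Characters of subgroups extend to $H$. We may therefore replace $H$ by the countable subgroup generated by the support of $f$.

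Choose finite sets $F_j$ increasing to $H$. Finitely generated abelian groups are residually finite, so there are homomorphisms $q_j:\langle F_j\rangle\to H_j$ onto finite abelian groups that are injective on $F_j$. The map $x\mapsto[q_j(x)]$ embeds $H$ in $H_\infty=\prod_{\mathcal U}H_j$.

Put $f_j=\sum_{x\in F_j}f(x)e_{q_j(x)}$. Then $\|f_j\|_1\le\|f\|_1$. Extending characters again gives
$$|\hat f_j|\ge\delta-\sum_{x\notin F_j}|f(x)|.$$
By the finite case, $[f_j]$ has an inverse of norm at most $(2\delta-\|f\|_1)^{-1}$ in $(\ell^1(H_j))_{\mathcal U}$.

We have $[f_j]=\sum_{x\in H}f(x)[e_{q_j(x)}]$, so the contractive homomorphism $E$ of Lemma 1 sends $[f_j]$ to $f\in\ell^1(H_\infty)$. Thus $f$ has an inverse $g\in\ell^1(H_\infty)$ with the same bound. Since $f$ is supported on the subgroup $H$, the restriction $g|_H$ is an inverse in $\ell^1(H)$.

**General groups.** Write $\mu=\mu_d+\mu_c$ as the sum of its discrete and continuous parts, so $\|\mu\|=\|\mu_d\|+\|\mu_c\|$. The Glicksberg–Wik theorem ([GW]; see [OW, Theorem 2.2]) states that
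$$\hat\mu_d(\hat G)\subset\overline{\hat\mu(\hat G)}.$$
Let $G_d$ be $G$ with the discrete topology. Since $\hat G$ is dense in the dual of $G_d$, we have $|\hat\mu_d|\ge\delta$ on that dual. The discrete case gives $\|\mu_d^{-1}\|\le(2\delta-\|\mu_d\|)^{-1}$.

As $\|\mu_c\|<2\delta-\|\mu_d\|$, the Neumann series shows that $\mu$ is invertible and
$$\|\mu^{-1}\|\le\frac1{2\delta-\|\mu_d\|-\|\mu_c\|}=\frac1{2\delta-\|\mu\|}.\qquad∎$$

## 6. Sharpness, and the proof of Theorem C

The lower bound in Theorem A is Nikolski's. We include a construction that proves it together with the lower bound in Theorem C.

**Lemma 3.** *Let $H$ be an infinite discrete abelian group, $N\ge1$ and $\eta>0$. There are $x_1,\dots,x_n\in H$, with repetitions allowed, and $\zeta_1,\dots,\zeta_n\in\mathbb T$ such that:*

1. *the measure $\nu=\frac1n\sum_k\zeta_ke_{x_k}$ satisfies $|\hat\nu|\le\eta$;*
2. *if integers $m_k$ satisfy $\sum|m_k|\le N$ and $\sum m_kx_k=0$, then $\prod\zeta_k^{m_k}=1$.*

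*Proof.* Fix an integer $L>N$. We choose $p$ lists of pairs in $H\times\mathbb T$. The final list is formed by selecting one pair from each list in all possible ways, adding the group elements and multiplying the phases. Then $\nu$ is the convolution of the $p$ corresponding averages. Each average will have transform bounded by some $\theta<1$ independent of $p$. Taking $p$ with $\theta^p\le\eta$ gives assertion 1.

*Suppose $H$ does not have bounded exponent.* Let
$$\theta=\max_{|z|=1}\tfrac13|1+z-z^L|<1.$$
Choose $x\in H$ of order at least $L^{2p}$, possibly infinite. For $0\le l<p$, use the list
$$(0,1),\quad(L^{2l}x,1),\quad(L^{2l+1}x,-1).$$
A relation as in assertion 2 has the form $\sum_{i<2p}b_iL^ix=0$ with $|b_i|\le N<L$, and its phase is $(-1)^{b_1+b_3+\cdots}$. The integer $\sum b_iL^i$ has modulus less than $L^{2p}$, so is zero. Successive reduction modulo $L$ gives $b_i=0$ for all $i$, so the phase is $1$.

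*Suppose $H$ has bounded exponent.* Then it contains an infinite-dimensional vector space over $\mathbb F_q$ for some prime $q$. Put $\omega=e^{2\pi i/q}$ and
$$\theta=\max_{z\in\mathbb T^L}\frac{|1+z_1+\dots+z_L+\omega z_1\cdots z_L|}{L+2}<1.$$
On $p$ disjoint sets of basis vectors, use copies of the list
$$(0,1),\ (v_1,1),\ \dots,\ (v_L,1),\ (v_1+\dots+v_L,\omega).$$
In each copy, a relation gives $\sum b_iv_i+b\sum v_i=0$ with $\sum|b_i|\le N<L$. Some $b_i$ is zero, so $q$ divides $b$. That copy contributes the phase $\omega^b=1$. ∎

Let $G$ be infinite, and let $R$ be a positive integer. Apply Lemma 3 to $G_d$ with $N=2R$. Let $\ell(y)$ be the least value of $\sum|m_k|$ over representations $y=\sum m_kx_k$, or $\infty$ if there is none. Put
$$w(y)=\max(0,1-\ell(y)/R).$$
Where $w(y)>0$, choose a shortest representation and set $u(y)=w(y)\prod_k\zeta_k^{-m_k}$. Elsewhere set $u(y)=0$. Then $u$ is finitely supported and $u(0)=1$.

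Let $a>b>0$ with $a+b=1$, and put $h_k=ae_0-b\zeta_ke_{x_k}$. Assertion 2 gives
$$|au(y)-b\zeta_ku(y+x_k)|=|aw(y)-bw(y+x_k)|\le a-b+1/R.$$
Consequently
$$\Big|\int u\,d(h_k*g)\Big|\le(a-b+1/R)\|g\|\qquad(g\in M(G)).\tag{4}$$

**The lower bound in Theorem A.** Let $1/2\le\delta<a<1$, and take $\eta\le a-\delta$. The measure $\mu=\frac1n\sum_kh_k=ae_0-b\nu$ is $\delta$-admissible. If $\mu*g=e_0$, then (4) gives
$$1\le(2a-1+1/R)\|g\|.$$
Let $R\to\infty$ and $a\downarrow\delta$. We obtain $c_1(\delta)\ge(2\delta-1)^{-1}$ for $1/2<\delta<1$, and $c_1(1/2)=\infty$. For $\delta=1$, take $\mu=e_0$. This completes the proof of Theorem A. ∎

**The lower bound in Theorem C.** The case $\delta=1$ is again given by $e_0$. For $\delta<1$, choose $t\in(0,1)$ with $t^2>2\delta^2-1$. Put $a=(1+t)/2$, $b=(1-t)/2$ and $\mu_k=h_k/\sqrt n$. Then $\sum\|\mu_k\|^2\le1$, and for small $\eta$,
$$\sum_k|\hat\mu_k|^2=a^2+b^2-2ab\operatorname{Re}\hat\nu\ge\frac{1+t^2}{2}-\eta\ge\delta^2.$$
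If $\sum\mu_k*g_k=e_0$, then (4) and Cauchy–Schwarz give
$$1\le(t+1/R)\Big(\sum_k\|g_k\|^2\Big)^{1/2}.$$
Now let $R\to\infty$ and $t\downarrow\sqrt{\max(0,2\delta^2-1)}$.

**The upper bound in Theorem C.** Let $(\mu_k)$ be $\delta$-admissible, with $\delta>1/\sqrt2$. Put
$$a_k=\max_x|\mu_k(\{x\})|,\qquad s_k^2=\sum_x|\mu_k(\{x\})|^2,\qquad\varepsilon_k=\max(0,2a_k-\|\mu_k\|).$$
Wiener's formula (2) gives $\sum s_k^2\ge\delta^2$. We also have
$$2s_k^2\le\|\mu_k\|^2+\varepsilon_k^2.$$
For $\varepsilon_k=0$ this follows from $s_k^2\le a_k\|\mu_k\|$. For $\varepsilon_k>0$ it follows from $s_k^2\le a_k^2+(\|\mu_k\|-a_k)^2$. Hence $Z=\sum\varepsilon_k^2\ge2\delta^2-1$.

If $\varepsilon_k>0$, the Neumann series about the largest atom gives $\|\mu_k^{-1}\|\le1/\varepsilon_k$. Put $g_k=Z^{-1}\varepsilon_k^2\mu_k^{-1}$ for these $k$, and $g_k=0$ for the others. Then $\sum\mu_k*g_k=e_0$ and
$$\sum_k\|g_k\|^2\le Z^{-1}\le(2\delta^2-1)^{-1}.\qquad∎$$

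## 7. Proof of Theorem E

Let $T=(f(x^{-1}y))_{x,y\in\Gamma}$, acting on $\ell^2(\Gamma)$. Its row indexed by $x$ is $e_x*f$. Let $\tau$ be the canonical trace, given by the diagonal entry at the identity. The Fuglede–Kadison determinant is
$$\Delta(f)=\inf_{t>0}\exp\Big(\tfrac12\tau\big(\log(t^2+TT^*)\big)\Big).$$

Fix $\varepsilon>0$ with $\|f\|_1+\varepsilon<2\Delta(f)$. It suffices to find an inverse of norm at most $1/\varepsilon$. Scaling $f$ and $\varepsilon$ together, we may assume $\|f\|_1+\varepsilon=2$. Then $\Delta(f)>1$.

We claim that some finite minor of $T$ has modulus greater than $1$. Suppose not. For a finite set $F$ of size $N$, let $T_F$ be the $F\times F$ submatrix. The Cauchy–Binet formula gives
$$\det(t^2+T_FT_F^*)=\sum_{k=0}^Nt^{2(N-k)}\sum_{\substack{I,J\subset F\\|I|=|J|=k}}|\det T_{I,J}|^2\le\sum_{k=0}^N\binom Nk^2t^{2(N-k)}\le(1+t)^{2N}.$$
Along a right Følner net, for every polynomial $P$,
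$$|F|^{-1}\operatorname{tr}P(T_FT_F^*)\longrightarrow\tau(P(TT^*)).$$
For finitely supported $f$, this holds because the relevant diagonal entries agree outside a set of size $o(|F|)$. The general case follows by approximation in $\ell^1$, whose norm dominates the operator norms. Uniform polynomial approximation of $\log(t^2+\cdot)$ on $[0,4]$ now gives $\Delta(f)\le1+t$ for every $t>0$. This contradiction proves the claim.

Choose a minor $\det T_{I,J}$ of least order among those of modulus greater than $1$, and call its modulus $D$. Fix $y\in J$. Apply Lemma 2 to the vectors
$$r_x=(e_x*f,\ \varepsilon e_x)\in\ell^1(\Gamma\sqcup\Gamma)\qquad(x\in I),$$
with $S=J\setminus\{y\}$ in the first copy of $\Gamma$. Minimality gives $M=1$. So $h=\sum_{x\in I}\alpha_xe_x$ satisfies
$$\|h*f\|_1+\varepsilon\|h\|_1\le2,\qquad|(h*f)(y)|=D>1.$$
In particular $2D-\|h*f\|_1>\varepsilon\|h\|_1>0$. By the Neumann series about the atom at $y$, the element $h*f$ is invertible, and
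$$\|(h*f)^{-1}\|_1\le\frac1{\varepsilon\|h\|_1}.$$
Thus $(h*f)^{-1}*h$ is a left inverse of $f$ of norm at most $1/\varepsilon$.

The adjoint $f^*$ has the same norm and determinant as $f$, so it too has a left inverse. Hence $f$ is invertible and $\|f^{-1}\|_1\le1/\varepsilon$. ∎
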